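\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Factorial Rings of Codimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a complex polynomial ring in at least three variables. We
determine, up to twists and free summands, the graded $S$-modules which
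underlie factorial domains finite over $S$. They are exactly the modules
with a perfect symmetric bilinear form, and each of them comes from a
factorial domain of embedding codimension at most $3$. Hence duality is
the only restriction on the local cohomology of a graded factorial
domain. In particular we classify the cohomological invariants of graded
factorial Buchsbaum rings.

After adjoining indeterminates, the construction works in every
characteristic and over every regular local ring.
\end{abstract}

\maketitle

A factorial domain need not be Cohen--Macaulay. This answer to a question
of Samuel is due to Bertin \cite{Be}. Further examples were found by
Freitag and Kiehl \cite{FK}, Fossum and Griffith \cite{FG}, Mori
\cite{Mo}, and Marcelo and Schenzel \cite{MS}. These come from special
constructions which leave little control over the local cohomology.

For normal domains there is complete control. Evans and Griffith
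\cite{EG1} showed that arbitrary graded modules of finite length are,
after a twist, the local cohomology modules $H^2_\m,\dots,H^{d-1}_\m$ of
a normal domain of dimension $d$. Goto \cite{G} constructed Buchsbaum
rings with arbitrary invariants. The domains of Evans and Griffith have
embedding codimension $2$. So their method cannot produce factorial
examples, since a factorial ring of embedding codimension $2$ over a
field is a complete intersection by the syzygy theorem \cite{EG2}.

Which local cohomology modules can a factorial domain have, and which of
them already occur in codimension $3$? We ask this for quotients of
regular rings. (Without such a hypothesis the depth must be at least $2$
and little else can be said, by a theorem of Heitmann \cite{He}.) One
restriction is known. The canonical module is free, as Murthy observed
\cite{Mu}, and this forces a duality on the local cohomology. Hartshorne
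and Ogus \cite{HO} used it to prove that a factorial ring $R$ is
Cohen--Macaulay as soon as
$\depth R_{\mathfrak p}\geq
\min(\dim R_{\mathfrak p},\frac12\dim R_{\mathfrak p}+1)$
for all $\mathfrak p$. In the other direction, the closest results we
know are those of Ulrich \cite{U} and Tavanfar \cite{T}, who deform
suitable rings with free canonical module to factorial rings. This raises
the dimension, and it requires a ring with the desired cohomology to
start from.

We will show that duality is the only restriction, in every dimension,
and that codimension $3$ is always enough. Let $S=k[x_1,\dots,x_d]$ with
$d\geq3$, and let $P=S[y_1,y_2,y_3]$, all variables being of degree $1$.
Two finitely generated graded $S$-modules are \emph{stably isomorphic} if
they become isomorphic after adding graded free modules of finite rank.
They then have the same $H^i_\m$ for $i<d$. We call a finitely generated
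graded module $M$ \emph{symmetric} if it has a homogeneous symmetric
bilinear form $b\colon M\times M\to S(e)$ which induces an isomorphism
$M\cong M^\vee(e)$. Such a module is reflexive.

\begin{theorem}
\label{main}
Let $k$ be a field of characteristic $0$, uncountable if $d=3$. For a
finitely generated graded $S$-module $M$ the following are equivalent.

\textup{(a)} Some graded factorial domain which is a finite extension of
$S$ is stably isomorphic to a twist of $M$.

\textup{(b)} $M$ is stably isomorphic to a symmetric module.

\textup{(c)} There is a homogeneous prime $I\subset P$ of height $3$ such
that $R=P/I$ is factorial, finite over $S$, and stably isomorphic to a
twist of $M$.

If moreover $M$ satisfies Serre's condition $(S_3)$, then $R$ can be
chosen so that its completion is factorial too.
\end{theorem}

Over an arbitrary field (a) still implies (b), and (b) implies (c) and
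the last assertion after finitely many indeterminates are adjoined to
$k$. This includes characteristic $2$.

The implication from (a) to (b) is Murthy's argument. If $R$ is factorial
and finite over $S$, then $\Hom_S(R,S)$ is a graded reflexive $R$-module
of rank $1$. So it has a homogeneous free generator $\lambda$, and
$b(r,r')=\lambda(rr')$ makes $R$ a symmetric module. Since (c) trivially
implies (a), the content of the theorem is that (b) implies (c).

For cohomology of finite length we obtain the factorial counterpart of
the theorem of Evans and Griffith. We call a $k$-bilinear pairing of
$S$-modules \emph{balanced} if
$\langle fh,h'\rangle=\langle h,fh'\rangle$ for all $f\in S$.

\begin{corollary}
\label{finite}
Let $k$ be as in Theorem \ref{main}, and let $H_2,\dots,H_{d-1}$ be
graded $S$-modules of finite length. The following are equivalent.

\textup{(a)} There are a graded factorial domain $R$ which is a finite
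extension of $S$ and an integer $s$ such that $H^i_\m(R)\cong H_i(-s)$
for $2\leq i\leq d-1$.

\textup{(b)} For some integer $l$ there are homogeneous balanced perfect
pairings $H_i\times H_{d+1-i}\to k(-l)$, and the pairing with $2i=d+1$,
if there is one, is $(-1)^{i-1}$-symmetric.
\end{corollary}

\begin{corollary}
\label{buchsbaum}
Nonnegative integers $h_2,\dots,h_{d-1}$ are the lengths of the modules
$H^i_\m(R)$ of a standard graded factorial Buchsbaum $\mathbb C$-algebra
$R$ of dimension $d$ if and only if $h_i=h_{d+1-i}$ for all $i$, and
$h_{(d+1)/2}$ is even when $d\equiv3\pmod4$. One can take $R$ of
embedding codimension at most $3$, and with factorial completion if
$h_2=0$.
\end{corollary}

Thus every depth from $2$ to $(d+1)/2$ occurs for factorial rings which
are Gorenstein on the punctured spectrum. So the bound of Hartshorne and
Ogus is sharp in every dimension, even in codimension $3$. The theorem is
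not limited to cohomology of finite length. For instance, every closed
cone of codimension at least $3$ in $\Spec S$ is the non-Cohen--Macaulay
locus of a factorial ring (Corollary \ref{locus}).

There is also a version over a regular local ring, which may have mixed
characteristic. Symmetric modules and stable isomorphism are defined as
before, without the gradings.

\begin{theorem}
\label{local}
Let $(S,\m)$ be a regular local ring of dimension $d\geq3$, and let $M$
be a symmetric $S$-module. There is a finite set of indeterminates $t$
with the following property. Let $S'=S[t]_{\m S[t]}$ and
$P'=S'[y_1,y_2,y_3]_{(\m,y)}$. Then $P'$ has a factorial quotient $R$ of
dimension $d$ such that $\widehat R$ is finite over $\widehat{S'}$ and
stably isomorphic to $M\otimes_S\widehat{S'}$.
\end{theorem}

\subsection*{Outline of the Paper}

In the first section we regard $M$ as a self-dual $P$-module of
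codimension $3$. We lift its form to a product on a free resolution, as
Buchsbaum and Eisenbud \cite{BE} did with the multiplication of a
Gorenstein ring. This gives a self-dual complex. Cutting it in the middle
leaves a Lagrangian bundle $L$ which remembers the cohomology of $M$.

In the second section we turn $L$ into a cyclic module $P/I$, using the
Lagrangian degeneracy loci of Eisenbud, Popescu and Walter \cite{EPW1}.
We compare $P/I$ with $M$ by means of the Horrocks correspondence
\cite{Ho}, in the derived category form given by Walter \cite{W}.

The degeneracy locus depends on two matrices. In the third section we
take them generic and prove that the resulting ring is factorial. The
reason is that its class group is generated by the determinant of a
kernel bundle, and this determinant is a power of the canonical bundle.

In the fourth section we specialize the matrices without enlarging the
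class group, and we treat completions. This proves Theorem \ref{main}.
The fifth section contains the corollaries, and the sixth contains the
proof of Theorem \ref{local}.

\section{The Lagrangian Half of a Symmetric Module}

In this section we attach to a symmetric module $(M,b)$ a Lagrangian
subbundle of a trivial orthogonal bundle (Proposition \ref{lagrangian}).
For cyclic modules a result of this kind is part of the structure theorem
of \cite{EPW1}.

\subsection{Notation}

In the first three sections $S$ is either $k[x_1,\dots,x_d]$ for an
arbitrary field $k$, or a regular local ring with regular parameters
$x_1,\dots,x_d$. In the local case all gradings and twists are to be
ignored. We set $P=S[y_1,y_2,y_3]$, and we identify $S$ with $P/(y)$. In
particular $M$ is a $P$-module.

Let $\Sigma\subset\Spec S\subset\Spec P$ consist of the point
$\m=(x_1,\dots,x_d)$ and the points where $M$ is not a free $S$-module.
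Because $M$ is reflexive, $\Sigma$ has codimension at least $3$ in
$\Spec S$. Let $U=\Spec P-\Sigma$. For a $P$-module $N$, let
$\depth_\Sigma N$ be the least $i$ with $H^i_\Sigma(N)\neq0$. Then
\begin{equation}
\label{depths}
\depth_\Sigma P\geq6,\qquad \depth_\Sigma M\geq2.
\end{equation}

Let $F_\bullet$ be a finite free resolution of $M$ over $P$. Let
$K_\bullet$ be the Koszul complex of $y_1,y_2,y_3$, twisted so that it
resolves $S(e)$. Both differentials are written $\partial$. We take duals
with values in $K_3=P(e-3)$ and write $N^\dagger=\Hom_P(N,K_3)$.

If $G$ is free, then $G\oplus G^\dagger$ carries the quadratic form
$q(g,\lambda)=\lambda(g)$. A subbundle is \emph{Lagrangian} if $q$
vanishes on it and its rank is that of $G$.

\subsection{The Self-Dual Complex}

\begin{lemma}
\label{product}
The form $b$ lifts to a chain map
$F_\bullet\otimes F_\bullet\to K_\bullet$, written $f\cdot g$, such that
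$f\cdot g=(-1)^{ij}g\cdot f$ for $f\in F_i$ and $g\in F_j$, and
$f\cdot f=0$ if $i$ is odd.
\end{lemma}

\begin{proof}
The elements $f\otimes g-(-1)^{ij}g\otimes f$, together with the
$f\otimes f$ for $i$ odd, span a subcomplex of
$F_\bullet\otimes F_\bullet$. The quotient is the direct sum of the
$F_i\otimes F_j$ with $i<j$, the $\operatorname{Sym}^2F_i$ with $i$ even,
and the $\Lambda^2F_i$ with $i$ odd. So it is a complex of free modules,
and its $H_0$ is $\operatorname{Sym}^2M$. The map
$b\colon\operatorname{Sym}^2M\to S(e)$ therefore lifts to a map from this
complex to the resolution $K_\bullet$.
\end{proof}

Define $\sigma_i\colon F_i\to F_{3-i}^\dagger$ by
$\sigma_i(f)(g)=f\cdot g$. Since $K_4=0$, we have
\begin{equation}
\label{leibniz}
\partial f\cdot g+(-1)^if\cdot\partial g=0
\qquad(f\in F_i,\ g\in F_{4-i}).
\end{equation}
So up to signs the $\sigma_i$ form a chain map $\sigma$ from $F_\bullet$
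to its shifted dual.

\begin{lemma}
\label{quasi}
The map $\sigma$ is a quasi-isomorphism on $U$.
\end{lemma}

\begin{proof}
Outside $\Spec S$ both complexes are exact. At a point of
$\Spec S-\Sigma$ the module $M$ is free over $S$, and the only homology
modules are $M$ and $\Ext^3_P(M,K_3)$. There the map
\[
\Hom_S(M,S(e))\longrightarrow\Ext^3_P(M,K_3)
\]
which pulls back the class of the Koszul complex is an isomorphism. If
$f\in F_0$ has image $\bar f\in M$, then $g\mapsto f\cdot g$ is a chain
map $F_\bullet\to K_\bullet$ lifting $b(\bar f,-)$. Hence $\sigma_0(f)$
represents the image of $b(\bar f,-)$. Since $b$ is perfect, the lemma
follows.
\end{proof}

The three middle terms of the mapping cone of $\sigma$ are
\begin{equation}
\label{cone}
F_2\oplus F_0^\dagger\xrightarrow{\ \alpha\ }
F_1\oplus F_1^\dagger\xrightarrow{\ \beta\ }
F_0\oplus F_2^\dagger,
\end{equation}
where $\alpha(f,\xi)=(\partial f,\ \sigma_2f+\xi\partial)$ and
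$\beta(g,\lambda)=(\partial g,\ \sigma_1g+\lambda\partial)$. We set
$L=\im\alpha$.

\begin{proposition}
\label{lagrangian}
On $U$ the module $L$ is a Lagrangian subbundle of
$F_1\oplus F_1^\dagger$. Its first projection fits into an exact sequence
of $P$-modules
\begin{equation}
\label{resM}
0\to F_0^\dagger\to L\to F_1\to F_0\to M\to0,
\end{equation}
and $\depth_\Sigma L\geq4$.
\end{proposition}

\begin{proof}
On $U$ the mapping cone is a bounded exact complex of vector bundles, by
Lemma \ref{quasi}. So there $L$ is a subbundle, equal to $\ker\beta$. As
$f\cdot g=g\cdot f$ for $f\in F_2$ and $g\in F_1$, the map $\beta$ is the
transpose of $\alpha$ for the bilinear form associated to $q$. Thus
$L=L^\perp$ on $U$, and $\rank L=\rank F_1$.

Next, $q(\alpha(f,\xi))=f\cdot\partial f$. The image of this element
under the injective map $K_3\to K_2$ is $\partial f\cdot\partial f$,
which vanishes by Lemma \ref{product}. So $q$ vanishes on $L$.

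The first projection maps $L$ onto $\partial F_2$. If $\alpha(f,\xi)$ is
in its kernel, then $f=\partial h$ for some $h\in F_3$, and
$\sigma_2f=(\sigma_3h)\partial$ by \eqref{leibniz}. So the kernel is the
image of $F_0^\dagger\to F_1^\dagger$. This map is injective because $M$
is a torsion $P$-module. We obtain \eqref{resM}, and the bound on the
depth follows from \eqref{resM} and \eqref{depths}.
\end{proof}

\section{The Degeneracy Locus and Its Cohomology}

In this section we place $L$ in a second exact sequence like
\eqref{resM}, but one whose free end terms have rank $1$. We then compare
the ring which it resolves with $M$.

Let $Q$ be a polynomial ring over $P$ in finitely many variables of
degree $1$, possibly none. We keep the same letters for $P$-modules and
their extensions to $Q$, and we also write $\Sigma$ for its inverse image
in $\Spec Q$. The complement of this inverse image is $U_Q$.

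Let $W$ be a free $P$-module. Let $B\colon W^\dagger\to F_1$ and
$T\colon W^\dagger\to W$ be homogeneous maps over $Q$, with $T$
alternating. Write the elements of $L$ as $v=(v',v'')$ with $v'\in F_1$
and $v''\in F_1^\dagger$. We set $E=L\oplus W^\dagger$ and
$G=F_1\oplus W$, and we define
\begin{equation}
\label{phi}
\varphi\colon E\to G,\qquad
\varphi(v,\omega)=(v'+B\omega,\ T\omega-B^\dagger v'').
\end{equation}

The next lemma is a form of the observation of \cite{EPW1}, \S2, that a
pair of Lagrangian subbundles is locally given by an alternating matrix.

\begin{lemma}
\label{alternating}
Near any point $u\in U_Q$, the map $\varphi$ is isomorphic to the direct
sum of an identity matrix and an alternating matrix $A$ which vanishes at
$u$. In particular the parity of the corank of $\varphi$ is constant on
$U_Q$.
\end{lemma}

\begin{proof}
The map $(v,\omega)\mapsto(\varphi(v,\omega),(v'',\omega))$ embeds $E$ as
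a subbundle of $G\oplus G^\dagger$ on $U_Q$. It is Lagrangian because
\[
v''(v')+v''(B\omega)+\omega(T\omega)-\omega(B^\dagger v'')=0.
\]
Choose a local basis $g_1,\dots,g_p$ of $G$ such that the image of
$\varphi(u)$ is spanned by $g_{r+1},\dots,g_p$. The kernel of
$\varphi(u)$ is $E(u)\cap G^\dagger(u)$. It has dimension $r$ and
annihilates the image, so it is spanned by
$g_1^\dagger,\dots,g_r^\dagger$. Hence near $u$ the bundle $E$ projects
isomorphically onto the span of
$g_1^\dagger,\dots,g_r^\dagger,g_{r+1},\dots,g_p$. It is thus the graph
of a $p\times p$ matrix, which is alternating because $E$ is Lagrangian.
In these bases
$\varphi=\left(\begin{smallmatrix}A&*\\0&1\end{smallmatrix}\right)$,
where $A$ is the upper left $r\times r$ block of that matrix. Row
operations remove the block $*$.
\end{proof}

We now impose the following condition.
\begin{itemize}
\item[$(*)$] On $U_Q$ the corank of $\varphi$ is odd, and the locus where
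it exceeds $1$ has codimension at least $3$.
\end{itemize}

\begin{proposition}
\label{ideal}
Under $(*)$ there are an ideal $I\subset Q$ and an exact sequence
\begin{equation}
\label{resR}
0\to Q(-m')\to E\xrightarrow{\varphi}G\to Q(m)\to(Q/I)(m)\to0.
\end{equation}
The scheme $Z=U_Q\cap\Spec Q/I$ has the following properties.

\textup{(a)} At $u\in U_Q$ its ideal is generated by the submaximal
Pfaffians of any matrix $A$ as in Lemma \ref{alternating}.

\textup{(b)} It is Gorenstein of pure codimension $3$ or empty, and
$\mathcal Ext^3(\OO_Z,\OO)\cong\OO_Z(m+m')$.

\textup{(c)} $Q/I=\Gamma(Z,\OO_Z)$.
\end{proposition}

\begin{proof}
We use \cite{BE}, Theorem 2.1. Let $A$ be an alternating matrix of odd
size $r\geq3$ with entries in the maximal ideal of a regular local ring
$\OO$. Then its Pfaffians of order $r-1$ generate an ideal of height at
most $3$. If the height is $3$, the quotient is Gorenstein with
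resolution
\[
0\to\OO\to\OO^r\xrightarrow{A}\OO^r\to\OO.
\]
So on $U_Q$ the cokernel of $\varphi$ is locally isomorphic to the
Pfaffian ideal of $A$. (For $r=1$ this is the unit ideal.)

The module $E$ is locally free on $U_Q$ and has $\depth_\Sigma E\geq4$.
So it is reflexive, and $\ker\varphi$ is reflexive of rank $1$. Since $Q$
is factorial, $\ker\varphi$ is free. It follows that
$\depth_\Sigma\coker\varphi\geq3$. Hence $\coker\varphi$ is torsion-free
of rank $1$, and it is isomorphic to $I(m)$ for an ideal $I$ contained in
no prime of height $1$. This gives \eqref{resR}. It also gives
$\depth_\Sigma Q/I\geq2$, which is (c).

In a regular local ring, two isomorphic ideals contained in no prime of
height $1$ are equal. This proves (a) and the first part of (b). Finally,
\eqref{resR} is a locally free resolution on $U_Q$. It exhibits the
invertible $\OO_Z$-module $\mathcal Ext^3(\OO_Z,\OO)$ as a quotient of
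$\OO(m+m')$.
\end{proof}

We write $\tau_{\geq i}$ for the canonical truncation of a complex.

\begin{proposition}
\label{cohomology}
Under $(*)$ there is an isomorphism in the derived category of graded
$Q$-modules
\[
\tau_{\geq4}\RHom_Q((Q/I)(m),Q)\cong
\tau_{\geq4}\RHom_Q(M\otimes_PQ,Q).
\]
\end{proposition}

\begin{proof}
Adding a free summand to a module $N$, or dividing $N$ by a free
submodule, does not change $\tau_{\geq2}\RHom_Q(N,Q)$. If $N$ is a second
syzygy of $N'$, then this complex is the shift by $2$ of
$\tau_{\geq4}\RHom_Q(N',Q)$. So \eqref{resM} and \eqref{resR} identify
both sides with $(\tau_{\geq2}\RHom_Q(L,Q))[-2]$.
\end{proof}

We will return from complexes to modules by the next lemma. It is the
uniqueness part of the Horrocks correspondence (\cite{Ho}, and \cite{W},
\S2), stated for modules which need not be locally free.

\begin{lemma}
\label{horrocks}
Let $N$ and $N'$ be graded $P$-modules which are finite over $S$. If
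$\tau_{\geq4}\RHom_P(N,P)\cong\tau_{\geq4}\RHom_P(N',P)$, then $N$ and
$N'$ are stably isomorphic $S$-modules. When $S$ is complete local, the
same holds with $S[[y_1,y_2,y_3]]$ in place of $P$.
\end{lemma}

\begin{proof}
By duality $\RHom_P(N,P)\cong\RHom_S(N,S)(3)[-3]$ in the derived category
of $S$-modules. So
$\tau_{\geq1}\RHom_S(N,S)\cong\tau_{\geq1}\RHom_S(N',S)$.

Splice the dual of a finite free $S$-resolution of $N$ with a finite free
resolution of $N^\vee$. The result is a bounded complex $D^\bullet$ of
free modules representing $\tau_{\geq1}\RHom_S(N,S)$. The module $N$ is
the cokernel of the transpose of $D^0\to D^1$. The complexes obtained in
this way from $N$ and $N'$ are homotopy equivalent. Since $S$ is graded
or local, they become isomorphic after adding complexes of the form
$0\to C\xrightarrow{1}C\to0$ with $C$ free. Such an addition changes the
cokernel in question by at most a free summand.
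\end{proof}

\section{The Generic Class Group}

In this section we choose $B$ and $T$ generically and show that $Q/I$ is
factorial.

Let $n=\rank F_1$. Fix $w\geq n+9$ such that $w+\rank F_0$ is odd, and
let $W=P(c)^w$. In the graded case we take $c$ so large that each entry
of $B$ and $T$ has a degree $\delta\geq2$. In the local case we put
$\delta=2$. Let $z_1,\dots,z_{d+3}$ be the sequence
$x_1,\dots,x_d,y_1,y_2,y_3$. For each entry of $B$, and each entry of $T$
above the diagonal, we introduce $d+3$ new variables $t_j$ and let the
entry be
\[
t_1z_1^{\delta-1}+\dots+t_{d+3}z_{d+3}^{\delta-1}.
\]
Let $Q=P[t]$ be the polynomial ring in all these variables, and let $\nu$
be their number. At each point of $U$ some $z_j$ is a unit. Therefore
$t\mapsto(B,T)$ is a surjective linear map from the vector bundle
$U_Q=U\times\mathbb A^\nu$ to the bundle of all pairs $(B,T)$ on $U$.

The module $E=L\oplus W^\dagger$ is defined over $P$, and it is a bundle
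of rank $n+w$ on $U$. For $1\leq r\leq w$, let $\operatorname{Gr}_r\to U$
be the open part of its Grassmann bundle which parametrizes
$r$-dimensional subspaces projecting injectively to $W^\dagger$. Let
$\mathcal K$ be the tautological subbundle, and let
\[
J_r\subset\operatorname{Gr}_r\times\mathbb A^\nu
\]
be the subscheme defined by $\varphi|_{\mathcal K}=0$.

\begin{lemma}
\label{incidence}
The map $J_r\to\operatorname{Gr}_r$ is a bundle of affine spaces, and
$J_r$ is smooth over $U$ of relative dimension $\nu-\binom r2$.
\end{lemma}

\begin{proof}
Locally $\mathcal K$ has a basis $(v_i,\omega_i)$, $1\leq i\leq r$, where
the $\omega_i$ are part of a basis $\omega_1,\dots,\omega_w$ of
$W^\dagger$. By \eqref{phi} the equations of $J_r$ are
\[
B\omega_i=-v_i',\qquad \omega_j(T\omega_i)=v_i''(B\omega_j)
\qquad(1\leq i\leq r,\ 1\leq j\leq w).
\]
The first equations prescribe $r$ columns of $B$. The second prescribe
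$r$ columns of $T$ in terms of $B$. For $i,j\leq r$ the prescribed values
are $-v_i''(v_j')$, and these form an alternating matrix because $q$
vanishes on $L$. So the system is consistent, and it amounts to
$rn+rw-\binom{r+1}2$ independent affine linear conditions on $t$. The
relative dimension of $J_r$ over $U$ is therefore
\[
r(n+w-r)+\nu-rn-rw+\binom{r+1}2=\nu-\binom r2.\qedhere
\]
\end{proof}

\begin{proposition}
\label{generic}
For this choice of $B$ and $T$, condition $(*)$ holds, $I$ is a prime of
height $3$, and $Q/I$ is factorial. Moreover $Z$ is regular in
codimension $6$, and each fiber of $Z\to U$ has codimension at least $3$
in $\mathbb A^\nu$.
\end{proposition}

\begin{proof}
At a point where $t=0$ and $y\neq0$, the corank of $\varphi$ is
$w+\rank F_0$ by \eqref{resM}. So the corank is odd everywhere on $U_Q$.

Let $Y\subset U_Q$ be the open set where $B$ is surjective. In each fiber
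over $U$ its complement has codimension at least $w-n+1\geq10$. At a
point of $Y$ the kernel of $\varphi$ injects into $W^\dagger$. Indeed
$\varphi(v,0)=0$ means that $v'=0$ and $B^\dagger v''=0$, so that $v=0$.
Thus the points of $Y$ of corank $r$ lie in the image of $J_r$. By Lemma
\ref{incidence}, the loci of corank at least $3$ and at least $5$ have
codimensions at least $3$ and $10$ in each fiber of $U_Q\to U$. The same
bounds then hold in $U_Q$. This proves $(*)$ and the assertion about the
fibers.

The scheme $Z$ is nonempty because $J_3$ is. Let $Z^\circ\subset Z\cap Y$
be the open set where the corank equals $3$. Its complement has
codimension at least $7$ in $Z$. Near a point of $Z^\circ$ we have
$\varphi\cong A\oplus1$ with $A$ of size $3$, and $Z$ is defined by the
entries of $A$. After any base change, a subbundle of rank $3$ killed by
$A\oplus1$ exists if and only if $A=0$, and it is then the first summand.
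Hence $Z^\circ$ is isomorphic to an open subscheme of $J_3$. In
particular it is regular and irreducible. Since $Z$ is Cohen--Macaulay,
it is integral, normal, and regular in codimension $6$.

We have $\Pic U=0$ because $P$ is factorial. By Lemma \ref{incidence},
$\Pic J_3$ is therefore generated by $\det\mathcal K$, and so is
$\Pic Z^\circ$. On $Z^\circ$ there is an exact sequence of vector bundles
(we now ignore the grading)
\[
0\to\mathcal K\to E\to G\to I/I^2\to0.
\]
The determinants of $E$ and $G$ come from $U$ and are trivial. So
\[
\det\mathcal K\cong\det(I/I^2)\cong\mathcal Ext^3(\OO_Z,\OO)^{-1},
\]
and this is trivial by Proposition \ref{ideal}(b). We conclude that
$\Cl(Z)=\Pic Z^\circ=0$.

By Proposition \ref{ideal}(c), $Q/I$ is a normal domain, and $I$ has
height $3$. Since $\Sigma$ has codimension at least $6$ in $\Spec Q$, the
complement of $Z$ in $\Spec Q/I$ has codimension at least $3$. Therefore
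$\Cl(Q/I)=0$.
\end{proof}

\section{The Specialization}

In this section $S=k[x_1,\dots,x_d]$. We eliminate the variables $t$ by
taking hyperplane sections, and we finish the proof of Theorem
\ref{main}.

We use two theorems of Ravindra and Srinivas. Let $X'\subset\mathbb P^N$
be a normal projective variety over an algebraically closed field of
characteristic $0$, and let $X''$ be a hyperplane section. Then
restriction $\Cl(X')\to\Cl(X'')$ is an isomorphism in each of the
following cases.
\begin{itemize}
\item $\dim X'\geq4$ and $X''$ is general (\cite{RS1}, Theorem 1).
\item $\dim X'=3$, the field is uncountable, $\omega_{X'}(1)$ is globally
generated, and $X''$ is very general \cite{RS2}.
\end{itemize}

\begin{proposition}
\label{special}
Let $M$ be a symmetric module. Assume that $k$ is as in Theorem
\ref{main}, or else replace $k$ by a suitable finitely generated purely
transcendental extension. Then there is a graded factorial domain $R=P/I$
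of dimension $d$, finite over $S$, such that

\textup{(a)}
$\tau_{\geq4}\RHom_P(R(m),P)\cong\tau_{\geq4}\RHom_P(M,P)$ for some $m$,
and

\textup{(b)} $\Spec R-\Sigma$ is Gorenstein and regular in codimension
$6$.
\end{proposition}

\begin{proof}
Let $\mathcal X\subset\mathbb P^{d+2+\nu}$ be the projective variety of
the factorial ring of Proposition \ref{generic}. It is normal of
dimension $d-1+\nu$, and its class group is generated by the hyperplane
class. The construction commutes with extension of $k$, so the same is
true over $\bar k$.

The only point of $\Sigma$ with $x=0$ is the origin. So the bound on the
fibers in Proposition \ref{generic} shows that
\[
\Delta=V(z)\cup(\mathcal X\cap V(x))\subset\mathbb P^{d+2+\nu}
\]
has dimension $\nu-1$. We cut successively by $\nu$ hyperplanes. We
require each cut to lower the dimension of what is left of $\Delta$. We
also require each section of $\mathcal X$ to be normal and integral, to
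be regular in codimension $6$ away from $\Sigma$, and to have its class
group generated by the hyperplane class.

Suppose that $k$ is as in Theorem \ref{main}. The first requirements hold
for general hyperplanes by Bertini's theorems. The requirement on the
class group holds over $\bar k$ by the theorems quoted above. The second
of these is needed only for the last cut when $d=3$. The threefold
$X'\subset\mathbb P^6$ then has $\omega_{X'}\cong\OO(m+m'-7)$, by
Proposition \ref{ideal}(b) and adjunction. Comparing first Chern classes
in \eqref{resR} gives
\[
m+m'=c_1(F_1)-c_1(L)+w(2c-e+3).
\]
So $\omega_{X'}(1)$ is globally generated if we choose $c$ large. Under
our hypotheses on $k$, the hyperplanes can be taken $k$-rational. The
class group of a geometrically normal and integral projective variety
injects into the class group over $\bar k$. So all the requirements are
met over $k$.

For arbitrary $k$ we use at each step the hyperplane whose coefficients
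are new indeterminates. The resulting section of $X'\subset\mathbb P^N$
is the generic fiber over $\mathbb A^{N+1}$ of the incidence variety in
$X'\times\mathbb A^{N+1}$. The incidence variety is a vector bundle over
$X'$. So the generic section inherits from $X'$ all the properties we
need.

In both cases the intersection of the $\nu$ hyperplanes misses $\Delta$.
As it misses $V(z)$, it is a graph $t=\lambda(z)$ with $\lambda$ linear,
and we identify it with $\Proj P$. It meets $\mathcal X$ in a normal
variety $X$ of dimension $d-1$ which is disjoint from $V(x)$.

Now substitute $t=\lambda(z)$ in $B$ and $T$. The resulting map $\varphi$
over $P$ satisfies $(*)$. Let $R=P/I$ and $Z$ be given by Proposition
\ref{ideal} with $Q=P$. By part (a) of that proposition, $Z$ is the
intersection of $U$ with the affine cone over $X$. Hence
$R=\Gamma(Z,\OO_Z)$ is a normal domain of dimension $d$. Since
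$\dim\Sigma\leq d-3$, we have
\[
\Cl(R)=\Cl(Z)=\Cl(X)/\mathbb Z\cdot\OO_X(1)=0.
\]
The set $\Spec R$ meets $V(x)$ only at the origin, so $R$ is finite over
$S$. Assertion (a) is Proposition \ref{cohomology}. Assertion (b) follows
from Proposition \ref{ideal}(b) and the choice of the hyperplanes.
\end{proof}

Note that if $d\leq7$ and $M$ is locally free on the punctured spectrum,
then $R$ has at most an isolated singularity.

The class group of the completion of a graded ring has been studied in
much greater generality, notably by Flenner \cite{Fl}. We include a proof
of the case we need.

\begin{lemma}
\label{completion}
Let $R$ be a standard graded factorial domain over a field. If $R$
satisfies $(R_2)$ and $(S_3)$, then its completion $\widehat R$ at the
irrelevant ideal is factorial.
\end{lemma}

\begin{proof}
The ring $\widehat R$ is a normal domain. Let $\mathfrak n$ be its
maximal ideal, and let $\mathcal A=\widehat R[u,\mathfrak nu^{-1}]$ be
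the extended Rees algebra. Then $\mathcal A/u\mathcal A=R$ and
$\mathcal A[u^{-1}]=\widehat R[u,u^{-1}]$, so $\mathcal A$ is normal. Let
$\mathfrak p\subset\widehat R$ be a prime of height $1$, and let
$J=\mathfrak p\mathcal A[u^{-1}]\cap\mathcal A$. Then $J$ is a reflexive
$\mathcal A$-module, and $J/uJ\subset R$ is the ideal of initial forms of
$\mathfrak p$. Write $J/uJ=f\mathfrak a$, where $\mathfrak a$ is
contained in no prime of height $1$. An ideal with principal initial
ideal is principal. So it suffices to prove that $\mathfrak a=R$.

Suppose not. Let $\q\subset\mathcal A$ be the inverse image of a minimal
prime of $\mathfrak a$, and localize everything at $\q$. If $R_\q$ were
regular, then $\mathcal A_\q$ would be regular and $J_\q$ principal. So
$\mathfrak a_\q$ would be principal, which is impossible. Hence
$\dim R_\q\geq3$ and $\depth R_\q\geq3$. Since $R_\q/\mathfrak a_\q$ is
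nonzero and of finite length, we get
\[
H^1_\q(J/uJ)\neq0,\qquad H^2_\q(J/uJ)=0.
\]
By the second relation, $u$ acts surjectively on $H^2_\q(J)$. This module
has finite length by local duality, because $J$ satisfies $(S_2)$ and
$\dim\mathcal A_\q>2$. So it vanishes. As $H^1_\q(J)=0$ as well, we get
$H^1_\q(J/uJ)=0$. This contradicts the first relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to deduce (c) from (b), and we may assume that $M$ itself is
symmetric. Let $R$ be the ring of Proposition \ref{special}. By part (a)
of that proposition and Lemma \ref{horrocks}, $R$ is stably isomorphic to
$M(-m)$.

Suppose that $M$ satisfies $(S_3)$. Then $R$ satisfies $(S_3)$ as an
$S$-module, and hence as a ring. It satisfies $(R_2)$ by Proposition
\ref{special}(b), because $\dim\Sigma\leq d-3$. So $\widehat R$ is
factorial by Lemma \ref{completion}.

The same argument proves the statement about arbitrary fields which
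follows the theorem.
\end{proof}

\section{Local Cohomology Computations}

In this section we construct symmetric modules with given local
cohomology and deduce the corollaries. We write $H^*$ for the graded
$k$-dual of $H$.

Let $H$ be a graded module of finite length, and let $N$ be an $r$-th
syzygy of $H$ with $2\leq r\leq d-1$. Then $N$ is reflexive and is
locally free on the punctured spectrum. Below degree $d$, the only local
cohomology modules of $N$ and $N^\vee$ are
\begin{equation}
\label{syzygy}
H^r_\m(N)\cong H,\qquad H^{d+1-r}_\m(N^\vee)\cong H^*(d).
\end{equation}
The second formula follows from the first by Serre duality on
$\mathbb P^{d-1}$. So the hyperbolic module $N\oplus N^\vee(e)$ accounts
for a dual pair of cohomology modules.

For the middle module we cut a Koszul complex in half. The case $H=k$ of
the next lemma is well known (cf.\ \cite{EPW2} and \cite{BG}).

\begin{lemma}
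\label{middle}
Let $d=2r-1$. Suppose that $H$ has finite length and carries a balanced
perfect $(-1)^{r-1}$-symmetric pairing with values in $k(-l)$. Then some
$r$-th syzygy of $H$ is a symmetric module with $e=-l-d$.
\end{lemma}

\begin{proof}
Let $V=S_1$ and $C_j=H\otimes_k\Lambda^jV\otimes_kS$. Give $C_\bullet$
the Koszul differential $\partial$ of the operators
$1\otimes x_i-x_i\otimes1$ on $H\otimes_kS$. Then $C_\bullet$ is a free
resolution of $H$. The pairing on $H$ and the exterior product give
perfect pairings $C_j\times C_{d-j}\to S(-l-d)$. The operators are
self-adjoint and $\Lambda^{d+1}V=0$. So the Leibniz rule gives
\[
\langle\partial f,g\rangle=(-1)^{j-1}\langle f,\partial g\rangle
\qquad(f\in C_j,\ g\in C_{d+1-j}).
\]
Hence $b(\partial f,\partial g)=\langle\partial f,g\rangle$ is a
well-defined form on $N=\partial C_r$. Since $r(r-1)$ is even, we have
$\langle f,\partial g\rangle=(-1)^{r-1}\langle\partial g,f\rangle$ for
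$f,g\in C_r$. So $b$ is symmetric. It is perfect because the pairings
identify
\[
N^\vee(e)=\ker(C_r^\vee\to C_{r+1}^\vee)(e)
\]
with $\ker(C_{r-1}\to C_{r-2})=N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Assume (a). Then $R$ is a symmetric module, and its sheaf $\mathcal E$ on
$\mathbb P^{d-1}$ is locally free. We have
$H^i_\m(R)=H^{i-1}_*(\mathcal E)$ for $i\geq2$. The form and the cup
product give balanced pairings
\[
H^{i-1}_*(\mathcal E)\times H^{d-i}_*(\mathcal E)\to
H^{d-1}_*(\OO(e))\to k(e+d).
\]
They are perfect by Serre duality. The middle one is
$(-1)^{i-1}$-symmetric because the cup product is graded commutative.

Assume (b), and put $e=-l-d$. For $2\leq i<(d+1)/2$ let $N_i$ be an
$i$-th syzygy of $H_i$. Let $M$ be the orthogonal sum of the hyperbolic
modules $N_i\oplus N_i^\vee(e)$ and, if $d$ is odd, of the module which
Lemma \ref{middle} attaches to $H_{(d+1)/2}$. By \eqref{syzygy} we have
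$H^i_\m(M)\cong H_i$ for $2\leq i\leq d-1$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{buchsbaum}]
For necessity, apply Corollary \ref{finite} to a linear Noether
normalization of $R$. When $d\equiv3\pmod4$ the middle pairing is
skew-symmetric, so $h_{(d+1)/2}$ is even.

For sufficiency take $H_i=k^{h_i}$ and $l=0$. Form $M$ as in the
preceding proof, and let $R$ be given by Proposition \ref{special}. The
module $M$ is a direct sum of modules each of which has at most one
nonzero local cohomology module below degree $d$, and that one is a
$k$-vector space. So $\tau_{\geq4}\RHom_P(M,P)$ is isomorphic to a
complex of $k$-vector spaces. By Proposition \ref{special}(a), so is the
truncated dualizing complex $\tau_{\geq4}\RHom_P(R,P)$. This is
Schenzel's criterion for $R$ to be Buchsbaum \cite{Sc}. If $h_2=0$, then
$M$ satisfies $(S_3)$, and $\widehat R$ is factorial.
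\end{proof}

Alternating maps of vector bundles would not have been enough for this
corollary. Suppose that $d\equiv1\pmod4$ and that $h_{(d+1)/2}$ is odd.
Then the variety $X=\Proj R$ just constructed has
$\omega_X\cong\OO_X(2j)$ with $\chi(\OO_X(j))$ odd. By the parity
condition of \cite{W}, it is not a Pfaffian subscheme of
$\mathbb P^{d+2}$.

We end the section with cohomology which is not of finite length.

\begin{corollary}
\label{locus}
Let $k$ be as in Theorem \ref{main}, and let $D$ be a finitely generated
graded $S$-module of dimension at most $d-3$. Then there is a graded
factorial domain $R=P/I$ of dimension $d$ such that a twist of $D$ is a
direct summand of $\Ext^4_P(R,P)$, and the non-Cohen--Macaulay locus of
$R$ is the support of $D$.
\end{corollary}

\begin{proof}
Let $0\to N\to C_1\to C_0\to D\to0$ be exact, with $C_0$ and $C_1$ free
over $S$. Since $\Ext^i_S(D,S)=0$ for $i\leq2$, the sequence
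\[
0\to C_0^\vee\to C_1^\vee\to N^\vee\to0
\]
is exact. Hence $\Ext^1_S(N^\vee,S)\cong D$. The symmetric module
$M=N\oplus N^\vee$ therefore fails to be free exactly on the support of
$D$. Let $R$ be given by Proposition \ref{special}. For $i\geq1$ the
$P$-module $\Ext^{i+3}_P(R,P)$ is a twist of $\Ext^i_S(M,S)$. The union
of the supports of these modules is the non-Cohen--Macaulay locus of $R$.
\end{proof}

\section{The Theorem over a Regular Local Ring}

In this section $(S,\m)$ is a regular local ring. No specialization is
needed, because the variables $t$ can be absorbed into the residue field.

\begin{proof}[Proof of Theorem \ref{local}]
Let $Q=P[t]$ and $I$ be as in Proposition \ref{generic}. The localization
of $Q$ at the prime $(z)=(\m,y)$ is the ring $P'$ of the theorem. All
entries of $B$ and $T$ lie in $(z)$. So by \eqref{phi} the module
$I\cong\coker\varphi$ needs at least $w>1$ generators at this prime, and
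$IP'$ is a proper ideal. Hence $R=P'/IP'$ is a factorial local ring of
dimension $d$.

Consider the closed subset defined by $I$ in $\Spec(S/\m)[y,t]$. By the
bound on the fibers in Proposition \ref{generic}, it has codimension at
least $3$ away from $y=0$. So it contains no prime strictly smaller than
$(y)$. Thus $R/\m R$ has finite length. Since $R$ and $S'$ have the same
residue field, $\widehat R$ is finite over $\widehat{S'}$.

Finally, extend the isomorphism of Proposition \ref{cohomology} along the
flat map $Q\to\widehat{P'}=\widehat{S'}[[y_1,y_2,y_3]]$. Lemma
\ref{horrocks} then shows that $\widehat R$ and $M\otimes_S\widehat{S'}$
are stably isomorphic.
\end{proof}

\begin{thebibliography}{EPW2}

\bibitem[BG]{BG} P.~Balmer and S.~Gille, \emph{Koszul Complexes and
Symmetric Forms over the Punctured Affine Space}, Proc.\ London Math.\
Soc.\ (3) \textbf{91} (2005), 273--299.

\bibitem[Be]{Be} M.-J.~Bertin, \emph{Anneaux d'invariants d'anneaux de
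polyn\^omes, en caract\'eristique $p$}, C.~R.\ Acad.\ Sci.\ Paris S\'er.\
A-B \textbf{264} (1967), A653--A656.

\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra Structures
for Finite Free Resolutions, and Some Structure Theorems for Ideals of
Codimension $3$}, Amer.\ J.\ Math.\ \textbf{99} (1977), 447--485.

\bibitem[EPW1]{EPW1} D.~Eisenbud, S.~Popescu, and C.~Walter,
\emph{Lagrangian Subbundles and Codimension $3$ Subcanonical Subschemes},
Duke Math.\ J.\ \textbf{107} (2001), 427--467.

\bibitem[EPW2]{EPW2} \bysame, \emph{Enriques Surfaces and Other
Non-Pfaffian Subcanonical Subschemes of Codimension $3$}, Comm.\ Algebra
\textbf{28} (2000), 5629--5653.

\bibitem[EG1]{EG1} E.~G.~Evans and P.~Griffith, \emph{Local Cohomology
Modules for Normal Domains}, J.\ London Math.\ Soc.\ (2) \textbf{19}
(1979), 277--284.

\bibitem[EG2]{EG2} \bysame, \emph{The Syzygy Problem}, Ann.\ of Math.\
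(2) \textbf{114} (1981), 323--333.

\bibitem[Fl]{Fl} H.~Flenner, \emph{Divisorenklassengruppen quasihomogener
Singularit\"aten}, J.\ Reine Angew.\ Math.\ \textbf{328} (1981),
128--160.

\bibitem[FG]{FG} R.~Fossum and P.~Griffith, \emph{A Complete Local
Factorial Ring of Dimension $4$ Which Is Not Cohen--Macaulay}, Bull.\
Amer.\ Math.\ Soc.\ \textbf{81} (1975), 111--113.

\bibitem[FK]{FK} E.~Freitag and R.~Kiehl, \emph{Algebraische
Eigenschaften der lokalen Ringe in den Spitzen der Hilbertschen
Modulgruppen}, Invent.\ Math.\ \textbf{24} (1974), 121--148.

\bibitem[G]{G} S.~Goto, \emph{On Buchsbaum Rings}, J.~Algebra \textbf{67}
(1980), 272--279.

\bibitem[HO]{HO} R.~Hartshorne and A.~Ogus, \emph{On the Factoriality of
Local Rings of Small Embedding Codimension}, Comm.\ Algebra \textbf{1}
(1974), 415--437.

\bibitem[He]{He} R.~Heitmann, \emph{Characterization of Completions of
Unique Factorization Domains}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{337}
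(1993), 379--387.

\bibitem[Ho]{Ho} G.~Horrocks, \emph{Vector Bundles on the Punctured
Spectrum of a Local Ring}, Proc.\ London Math.\ Soc.\ (3) \textbf{14}
(1964), 689--713.

\bibitem[MS]{MS} A.~Marcelo and P.~Schenzel, \emph{Non-Cohen--Macaulay
Unique Factorization Domains in Small Dimensions}, J.\ Symbolic Comput.\
\textbf{46} (2011), 609--621.

\bibitem[Mo]{Mo} S.~Mori, \emph{Graded Factorial Domains}, Japan.\ J.\
Math.\ (N.S.) \textbf{3} (1977), 223--238.

\bibitem[Mu]{Mu} M.~P.~Murthy, \emph{A Note on Factorial Rings}, Arch.\
Math.\ (Basel) \textbf{15} (1964), 418--420.

\bibitem[RS1]{RS1} G.~V.~Ravindra and V.~Srinivas, \emph{The
Grothendieck--Lefschetz Theorem for Normal Projective Varieties},
J.~Algebraic Geom.\ \textbf{15} (2006), 563--590.

\bibitem[RS2]{RS2} \bysame, \emph{The Noether--Lefschetz Theorem for the
Divisor Class Group}, J.~Algebra \textbf{322} (2009), 3373--3391.

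\bibitem[Sc]{Sc} P.~Schenzel, \emph{Applications of Dualizing Complexes
to Buchsbaum Rings}, Adv.\ in Math.\ \textbf{44} (1982), 61--77.

\bibitem[T]{T} E.~Tavanfar, \emph{Reduction of the Small Cohen--Macaulay
Conjecture to Excellent Unique Factorization Domains}, Arch.\ Math.\
(Basel) \textbf{109} (2017), 429--439.

\bibitem[U]{U} B.~Ulrich, \emph{Gorenstein Rings as Specializations of
Unique Factorization Domains}, J.~Algebra \textbf{86} (1984), 129--140.

\bibitem[W]{W} C.~Walter, \emph{Pfaffian Subschemes}, J.~Algebraic Geom.\
\textbf{5} (1996), 671--704.

\end{thebibliography}
\end{document}
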